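# Simple dual braids as a tilting family for the categorified Temperley-Lieb algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every standard Coxeter element of the symmetric group, the simple elements of the dual braid monoid map to a basis of the Temperley-Lieb algebra. We categorify this basis. A simple dual braid has no crossings when it is viewed along the braid axis, and this change of viewpoint is realized by one braid on twice as many strands. We deduce that the Khovanov complexes of the simple dual braids form a tilting family whose endomorphism ring is the arc ring. The resulting equivalence is triangular for the exotic lattice structure on noncrossing partitions, which lifts Gobet's triangular base change. We also interpret Gobet's involution, identify the Gram matrix of the basis with the meander matrix, and extract bases of the Jones quotients at roots of unity.

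## 1. Introduction

Let $N=n+1$ and let $c$ be a standard Coxeter element of $\mathfrak S_N$. The noncrossing partitions $x\in\mathsf{NC}(\mathfrak S_N,c)$ lift to braids $i_c(x)$, the *simple dual braids* [BKL, Be]. Their images in the Temperley-Lieb algebra $\mathrm{TL}_n$ form a basis. This is due to Zinno [Z] for $c=(1,2,\dots,N)$ and to Vincenti [V] in general, building on Lee and Lee [LL].

Gobet [G] proved that the base change to the diagram basis is triangular. The relevant order is the exotic order $\le_{\mathcal V}$ of [GW], and the diagonal is given by a bijection $\varphi$ onto the fully commutative permutations. His proof is a detailed study of subwords of certain non-reduced words.

The purpose of this paper is to prove these statements for complexes instead of their Euler characteristics. Let $\mathcal K$ be the bounded homotopy category of finitely generated graded projective modules over Khovanov's arc ring $H^N$. Its Grothendieck group is $\mathrm{TL}_n$, and a braid $\beta$ on $N$ strands defines an object $[\![\beta]\!]$ of it. We write $\ell_{\mathcal T}$ for the reflection length.

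**Theorem A.** *There is an exact autoequivalence of $\mathcal K$ which carries the objects given by crossingless matchings to the complexes $[\![i_c(x)]\!]$, $x\in\mathsf{NC}(\mathfrak S_N,c)$. These complexes generate $\mathcal K$ and have no morphisms between them of nonzero homological degree. The morphisms from $[\![i_c(x)]\!]$ to $[\![i_c(y)]\!]$ form a free abelian group of graded rank*
$$v^N(v+v^{-1})^{N-\ell_{\mathcal T}(x^{-1}y)},$$
*and the endomorphism ring of their direct sum is $H^N$.*

**Theorem B.** *The object $[\![i_c(x)]\!]$ is represented by a complex in which the diagram of $\varphi(x)$ occurs exactly once. Every other term is a shifted diagram of some $\varphi(y)$ with $y<_{\mathcal V}x$. For every order ideal $I$ of $\le_{\mathcal V}$, the complexes $[\![i_c(x)]\!]$, $x\in I$, and the diagrams of the $\varphi(x)$, $x\in I$, generate the same subcategory of $\mathcal K$.*

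The proofs do not use the basis theorem or its triangularity, so they give short new proofs of both. They also answer a question raised in [G] about the involution entering the definition of $\varphi$: it is a product of Bender-Knuth involutions.

We should be clear about the scope. The main open problem in this area is whether the braid group embeds in the Temperley-Lieb algebra. A proof for four strands has been announced in [BBB]. We do not solve this problem, and our method concerns the simple elements only. Our contribution is the more modest one of explaining and categorifying the dual basis.

Several ingredients are known. The fattening of a noncrossing partition and its relation to meanders are classical; see [Sa]. The categorical framework is that of Khovanov [K] and Bar-Natan [BN]. Theorem B is modelled on the perverse equivalences of Chuang and Rouquier [CR], and triangularity of the same kind for separable permutations acting on canonical bases was established by Gossow and Yacobi [GY]. Dual braid monoids have been studied categorically in other settings in [DG] and [LQ].

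Section 2 fixes notation for noncrossing partitions. Section 3 encodes them, and the fully commutative elements, by Dyck paths. Section 4 describes the two views of a simple dual braid. Section 5 recalls the categorified Temperley-Lieb algebra. Section 6 proves Theorems A and B, and Section 7 gives applications.

## 2. Noncrossing partitions

### 2.1. Coxeter elements and graphical representation

Permutations are composed from right to left. An $N$-cycle is a standard Coxeter element if and only if, written starting from $1$, it increases up to $N$ and then decreases [GW]. Fix such an element $c$. Set $\sigma_k=+1$ if $k$ lies in the increasing part, including $k=1$ and $k=N$. Set $\sigma_k=-1$ otherwise.

Consider the rectangle $S=[0,2N+1]\times[-1,1]$ with coordinates $(u,w)$, and the points $p_k=(2k-\frac12,\sigma_k)$. Going clockwise around $\partial S$, we meet these points in the cyclic order $c$. A permutation $x$ lies in $\mathsf{NC}(\mathfrak S_N,c)$ if and only if each of its cycles runs clockwise and the polygons spanned by its cycles can be drawn disjointly in $S$.

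Let $D_x$ be the set of integers which are not the largest element of their cycle. Let $U_x$ be the set of those which are not the smallest.

### 2.2. The exotic order

Let $m_k(x)$ be the number of cycles $P$ of $x$ with $\min P\le k<\max P$. The *vertical vector* of $x$ has entries
$$x_k^c=\begin{cases}2m_k(x)-1&\text{if }k\in D_x,\\ 2m_k(x)&\text{otherwise.}\end{cases}$$
For $k\le n$ this is the number of letters $s_k$ in the standard form of $x$, which is the definition used in [G, Section 4]. We have $x^c_N=0$. The order $\le_{\mathcal V}$ is the componentwise order on vertical vectors.

## 3. Bijections with Dyck paths

### 3.1. Reading a crossingless matching

A *Dyck path* is a sequence $h=(h_0,\dots,h_{2N})$ of nonnegative integers with $h_0=h_{2N}=0$ and $h_j-h_{j-1}=\pm1$. We call this difference the $j$-th *step*. Dyck paths are ordered componentwise.

Let $\varepsilon\in\{\pm1\}^{2N}$ be a word, and mark the points $q_j=(j,\varepsilon_j)$ on $\partial S$. An *$\varepsilon$-matching* is a pairing of these points by disjoint arcs in $S$, up to isotopy. For such a matching $M$, let $h_j(M)$ be the number of arcs joining some $q_a$ to some $q_b$ with $a\le j<b$.

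**Lemma 3.1.** *The map $M\mapsto h(M)$ is a bijection from $\varepsilon$-matchings to Dyck paths.*

*Proof.* Draw the arcs as graphs of functions of $u$, and cut $S$ along the lines $u=j+\frac12$. The $j$-th piece contains one arc ending at $q_j$. This arc leaves the piece to the right if the $j$-th step is up, and to the left if it is down. Since there are no crossings, it is the outermost strand on the side $\varepsilon_j$. The other $\min(h_{j-1},h_j)$ strands go straight through. Hence $h(M)$ determines $M$. Conversely, every Dyck path prescribes a sequence of such pieces which can be concatenated. ∎

We write $M_\varepsilon(h)$ for the matching with path $h$. Two words will be important:
$$\varepsilon^c=(\sigma_1,\sigma_1,\sigma_2,\sigma_2,\dots,\sigma_N,\sigma_N),\qquad \eta^c=(\sigma_1,-\sigma_1,\sigma_2,-\sigma_2,\dots,\sigma_N,-\sigma_N).$$

### 3.2. Noncrossing partitions

For the word $\varepsilon^c$, the points $q_{2k-1}$ and $q_{2k}$ lie on either side of $p_k$. Name them $k^-$ and $k^+$, with $k^-$ first in clockwise order. Thus $q_{2k}=k^+$ if $\sigma_k=+1$, and $q_{2k}=k^-$ if $\sigma_k=-1$.

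The *fattening* $M_c(x)$ of $x$ is the matching which joins $k^+$ to $x(k)^-$ for every $k$. Its arcs bound thin neighbourhoods of the polygons of $x$. Fattening is the usual bijection from $\mathsf{NC}(\mathfrak S_N,c)$ to $\varepsilon^c$-matchings. Put $h(x)=h(M_c(x))$.

**Proposition 3.2.** *Let $h=h(x)$.*

1. *Step $2k$ of $h$ is up if and only if $k\in D_x$. Step $2k-1$ is down if and only if $k\in U_x$.*
2. *We have $x_k^c=\min(h_{2k-1},h_{2k})$.*
3. *The map $x\mapsto h(x)$ is an isomorphism from $(\mathsf{NC}(\mathfrak S_N,c),\le_{\mathcal V})$ to the poset of Dyck paths.*

*Proof.* A cycle of $x$ visits its elements with $\sigma=+1$ in increasing order, and then those with $\sigma=-1$ in decreasing order. So it contributes exactly two arcs to $h_{2k}$ if $\min P\le k<\max P$, and none otherwise. Hence $h_{2k}=2m_k(x)$.

Suppose that $k\in D_x$. The same description of cycles gives $x(k)>k$ if $\sigma_k=+1$, and $x^{-1}(k)>k$ if $\sigma_k=-1$. In both cases $q_{2k}$ is joined to a later point. If $k\notin D_x$, it is joined to an earlier point. This proves the first assertion of (1). The second follows because $m_k-m_{k-1}=\mathbf 1_{D_x}(k)-\mathbf 1_{U_x}(k)$.

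Now $h_{2k-1}$ equals $2m_k-1$ if $k\in D_x$, and $2m_k+1$ otherwise. This gives (2). It also shows that $h_{2k-1}$ is the least odd integer $\ge x^c_k$, and that $h_{2k}$ is the least even integer $\ge x^c_k$. So the path and the vertical vector are increasing functions of each other, which gives (3). ∎

### 3.3. Fully commutative elements and the involution

The word $\eta^c$ places $N$ points on each long side of $S$. The $\eta^c$-matchings are therefore the Temperley-Lieb diagrams $b_w$, indexed by the fully commutative $w\in\mathfrak S_N$. We define a bijection $\varphi$ by
$$b_{\varphi(x)}=M_{\eta^c}(h(x)).$$
We will see in Corollary 6.4 that it is the bijection of [G].

Let $t_k$ be the involution on Dyck paths which exchanges steps $2k-1$ and $2k$ when the result is a Dyck path, and does nothing otherwise. It is a Bender-Knuth involution on standard tableaux with two rows.

In [G, Section 3.3], an involution $\mathsf{inv}_c$ of $\mathsf{NC}(\mathfrak S_N,c)$ is defined. It acts on the pair $(D_x,U_x)$ as follows. An index $k$ with $\sigma_k=-1$ is removed from both sets if it lies in both. It is added to both if it lies in neither and $m_k(x)>0$. Nothing else changes.

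**Proposition 3.3.** *We have $h(\mathsf{inv}_c(x))=\big(\prod_{\sigma_k=-1}t_k\big)\,h(x)$.*

*Proof.* By Proposition 3.2(1), steps $2k-1$ and $2k$ are (down, up) when $k$ lies in both sets, and (up, down) when it lies in neither. They are equal otherwise. A pair (down, up) can always be exchanged. A pair (up, down) can be exchanged exactly when $h_{2k}=2m_k(x)>0$. ∎

The product in Proposition 3.3 runs over the indices $k$ for which $\eta^c$ reads the lower $k$-th point of a diagram before the upper one.

## 4. Two views of a simple dual braid

### 4.1. The view along the axis

We draw braids in a neighbourhood of the box $S\times[-1,1]$, with third coordinate the time $t$. The base points are the $p_k$, and in a product the right factor comes first in time.

The Artin generator $\mathbf s_k$ is the clockwise half twist along the segment from $p_k$ to $p_{k+1}$. Project to the $(u,t)$-plane, with larger $w$ drawn on top. This gives the usual braid diagram, in which $\mathbf s_k$ is a positive crossing.

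We use the standard geometric description of the simple dual braids ([BKL], [BDM], and [G, Section 5.2] for general $c$). The braid $i_c(x)$ turns each polygon of $x$ clockwise by one step. In other words, the strand starting at $p_k$ travels to $p_{x(k)}$ along the boundary of a thin neighbourhood of its polygon.

Move the starting point of the $k$-th strand from $p_k$ to $k^+$, and the $k$-th end point from $p_k$ to $k^-$. These small displacements do not depend on $x$.

**Proposition 4.1.** *The braid $i_c(x)$ is isotopic, relative to its end points, to the tangle*
$$\big(M_c(x)\times\{0\}\big)\ \cup\ \bigcup_k \big(k^+\times[-1,0]\big)\ \cup\ \bigcup_k\big(k^-\times[0,1]\big).$$

*Proof.* The strand starting at $k^+$ projects onto the arc $\alpha_k$ of $M_c(x)$ from $k^+$ to $x(k)^-$. The rectangles $\alpha_k\times[-1,1]$ are pairwise disjoint. Inside its own rectangle, each strand can be pushed to the stated position. ∎

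We call the $2N$ vertical segments the *legs*. They do not depend on $x$.

### 4.2. The view from the side

Let $\varepsilon,\eta$ be any two words. For every $j$ with $\varepsilon_j\ne\eta_j$, fix one of the two options *over* and *under*. To a Dyck path $h$ we attach a tangle diagram $D(h)$ with end points $(j,\eta_j)$, piece by piece.

- If $\varepsilon_j=\eta_j$, its $j$-th piece is that of $M_\varepsilon(h)$.
- If $\varepsilon_j\neq\eta_j$, we start from the $j$-th piece of $M_\varepsilon(h)$ and lead the strand ending at $(j,\varepsilon_j)$ to the opposite side instead. It crosses each of the other $\min(h_{j-1},h_j)$ strands once, always over or always under according to the chosen option.

**Proposition 4.2.** *Take $\varepsilon=\varepsilon^c$ and $\eta=\eta^c$. At $j=2k$ choose "over" if $\sigma_k=+1$ and "under" if $\sigma_k=-1$. Then $D(h(x))$ is a diagram of $i_c(x)$.*

*Proof.* Start from the tangle of Proposition 4.1. Shrink the horizontal strip containing $M_c(x)$ towards the $u$-axis. Then turn it by a quarter turn about this axis, so that its side $w>0$ goes to $t>0$. Each leg is dragged along inside its own plane $u=j$.

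If $\sigma_k=+1$, both $k^-$ and $k^+$ are now on the upper edge of the strip. The leg at $k^-$ goes directly up. The leg at $k^+=q_{2k}$ goes down on the side $w>0$, hence over the strip.

If $\sigma_k=-1$, both points are on the lower edge. The leg at $k^+$ goes directly down. The leg at $k^-=q_{2k}$ goes up on the side $w<0$, hence under the strip.

Projecting to the $(u,t)$-plane gives $D(h(x))$. ∎

By Proposition 3.2(2), this diagram has $x_k^c$ crossings in its $2k$-th piece. This explains why the vertical vector governs the base change.

We let braids on $2N$ strands act on tangles in $S$ by gluing them along a collar of $\partial S$.

**Proposition 4.3.** *For any $\varepsilon,\eta$ and any choice of options, there is a braid $\theta$ on $2N$ strands such that $D(h)$ is isotopic to $\theta\cdot M_\varepsilon(h)$ for all Dyck paths $h$.*

*Proof.* Let $D^{(j)}(h)$ be the diagram in which only the first $j$ pieces have been modified. Thus $D^{(0)}(h)=M_\varepsilon(h)$ and $D^{(2N)}(h)=D(h)$.

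Suppose that $\varepsilon_j\neq\eta_j$. The redirected strand of the $j$-th piece lies entirely over, or entirely under, the rest of the diagram. Slide it to the left across the first $j-1$ pieces. It then runs in a collar of $\partial S$, around the left end of $S$, and crosses only the ends of the strands at the first $j-1$ marked points. So $D^{(j)}(h)$ is isotopic to $\theta_j\cdot D^{(j-1)}(h)$, where $\theta_j$ carries one point over, or under, $j-1$ adjacent points. This braid does not depend on $h$.

Put $\theta_j=1$ if $\varepsilon_j=\eta_j$, and take $\theta=\theta_{2N}\cdots\theta_1$. ∎

**Example 4.4.** Let $c=(1,3,4,2)$ and $x=(1,3)$. Then $h(x)=(0,1,2,3,2,1,0,1,0)$ and $\sigma=(+,-,+,+)$. The diagram $D(h(x))$ has one crossing in its second piece and two in its fourth, in agreement with the vertical vector $(1,2,0)$. The matching $M_{\eta^c}(h(x))$ is $b_1b_2$, so $\varphi(x)=s_1s_2$.

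## 5. The categorified Temperley-Lieb algebra

Put $\delta=v+v^{-1}$. The algebra $\mathrm{TL}_n$ is the free $\mathbb Z[v^{\pm1}]$-module on the diagrams $b_w$, with a closed loop evaluated to $\delta$. The braid group maps to it by $\omega(\mathbf s_k)=v^{-1}-b_k$. We write $R^c_x=\omega(i_c(x))$.

For a word $\varepsilon$, let $\mathcal K_\varepsilon$ be the bounded homotopy category of finitely generated graded projective modules over the arc ring built on the $\varepsilon$-matchings. This ring depends only on the cyclic order of the marked points. So every $\mathcal K_\varepsilon$ is a copy of the category $\mathcal K$ of the introduction.

We use the following results of [K] and [BN], with the normalization of [BN]. Morphism spaces include all internal degrees, and subcategories are understood to be triangulated and stable under the internal shift.

**(K1)** Each matching $M$ defines an object of $\mathcal K_\varepsilon$, concentrated in homological degree $0$, and these objects generate $\mathcal K_\varepsilon$. The group $\mathrm{Hom}(M,M')$ is free of graded rank $v^N\delta^{\,r}$, where $r$ is the number of circles obtained by gluing $M$ to the mirror image of $M'$. The endomorphism ring of $\bigoplus_M M$ is $H^N$.

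**(K2)** An oriented tangle diagram $T$ defines a complex $[\![T]\!]$, whose homotopy type is an isotopy invariant. Its terms are shifts of the complete resolutions of $T$, each occurring once. A resolution with closed circles is a direct sum of shifts of its underlying matching.

**(K3)** A braid $\theta$ on the $2N$ oriented boundary points defines an exact equivalence $\Theta$, compatible with the internal shift, such that $\Theta[\![T]\!]\cong[\![\theta\cdot T]\!]$.

**(K4)** The Grothendieck group of $\mathcal K_\varepsilon$ is free over $\mathbb Z[v^{\pm1}]$ on the matchings. For $\varepsilon=\eta^c$ it is $\mathrm{TL}_n$. The class of an $N$-strand braid $\beta$ of exponent sum $e$ is then $v^{2e}\omega(\beta)$.

The points of $\partial S$ are oriented alternately as sources and targets for the word $\varepsilon$. This orients every $\varepsilon$-matching, hence every diagram $D(h)$. For $\varepsilon=\varepsilon^c$ the sources are the points $k^+$, and we recover the usual orientation of $i_c(x)$.

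## 6. Tilting and triangularity

### 6.1. The tilting family

Let $\Theta_c:\mathcal K_{\varepsilon^c}\to\mathcal K_{\eta^c}$ be the equivalence attached to the braid of Proposition 4.3, with the options of Proposition 4.2.

*Proof of Theorem A.* By Propositions 4.2 and 4.3, together with (K2) and (K3),
$$\Theta_c(M_c(x))\cong[\![i_c(x)]\!]\qquad\text{for all }x\in\mathsf{NC}(\mathfrak S_N,c).$$
The $M_c(x)$ are all the $\varepsilon^c$-matchings. Generation, the vanishing of morphisms of nonzero homological degree, and the description of the endomorphism ring therefore follow from (K1).

It remains to count the circles formed by $M_c(x)$ and the mirror image of $M_c(y)$. Starting from $k^+$, the first matching leads to $x(k)^-$, and the second leads from there to $(y^{-1}x(k))^+$. The circles thus correspond to the cycles of $y^{-1}x$. There are $N-\ell_{\mathcal T}(x^{-1}y)$ of them. ∎

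In particular, there is a morphism of internal degree $1$ between $[\![i_c(x)]\!]$ and $[\![i_c(y)]\!]$ exactly when $x^{-1}y$ is a reflection.

### 6.2. The leading resolution

We return to arbitrary words $\varepsilon,\eta$ and arbitrary options.

**Lemma 6.1.** *The matching $M'$ underlying any complete resolution of $D(h)$ satisfies $h(M')\le h$. Exactly one resolution satisfies $h(M')=h$. It has no closed circles and equals $M_\eta(h)$.*

*Proof.* The line $u=j+\frac12$ meets $D(h)$ in $h_j$ points, none of which is a crossing. So $h_j(M')\le h_j$.

Suppose that equality holds for all $j$. Then the $h_j$ points on each line lie on $h_j$ distinct arcs. Hence no piece contains a *turnback*, that is, an arc with both ends on the same vertical line. We show that each piece has exactly one resolution without turnback.

Consider a piece with $m\ge1$ crossings. By symmetry we may assume that its marked point is on the upper side. The redirected strand descends through $m$ horizontal strands, and we number the crossings from top to bottom. It then leaves to the right if the step is up, and to the left if the step is down.

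Each crossing has four ends: north, south, west and east. Let $A$ be the smoothing which joins north to east and west to south. Let $B$ be the smoothing which joins north to west and south to east.

An $A$ immediately above a $B$ creates a turnback on the left. A $B$ immediately above an $A$ creates one on the right. So all $m$ smoothings must agree. For an up step, a $B$ at the last crossing creates a turnback on the right, so all smoothings are $A$. For a down step, an $A$ at the last crossing creates a turnback on the left, so all are $B$.

In both cases the resolved piece is the $j$-th piece of $M_\eta(h)$. Conversely, these resolved pieces concatenate to $M_\eta(h)$. ∎

**Theorem 6.2.** *Let $\Theta:\mathcal K_\varepsilon\to\mathcal K_\eta$ be the equivalence attached to the braid of Proposition 4.3.*

1. *The object $\Theta(M_\varepsilon(h))$ is represented by a complex with exactly one term which is a shift of $M_\eta(h)$. All other terms are shifts of matchings $M_\eta(h')$ with $h'<h$.*
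2. *For every order ideal $I$ of Dyck paths, $\Theta$ maps the subcategory generated by the $M_\varepsilon(h)$, $h\in I$, onto the subcategory generated by the $M_\eta(h)$, $h\in I$.*

*Proof.* We have $\Theta(M_\varepsilon(h))\cong[\![D(h)]\!]$. So (1) follows from (K2) and Lemma 6.1, and it gives one inclusion in (2).

For the other inclusion, let $\mathcal A$ be the subcategory generated by the $\Theta(M_\varepsilon(h))$, $h\in I$. We prove that $M_\eta(h)\in\mathcal A$ by induction on $h\in I$. Let $C$ be the complex of (1), and let $a$ be the homological degree of its leading term. The brutal truncations $C^{>a}$ and $C^{<a}$ lie in $\mathcal A$ by induction. Since $C$ lies in $\mathcal A$, so does $C^a$.

Now $C^a$ is the direct sum of a shift of $M_\eta(h)$ and an object $L$ which lies in $\mathcal A$ by induction. Taking the cone of the inclusion $L\to C^a$ shows that $M_\eta(h)\in\mathcal A$. ∎

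*Proof of Theorem B.* Apply Theorem 6.2 to $\Theta_c$. Then use Proposition 3.2(3) and the definition of $\varphi$. ∎

### 6.3. Decategorification

Passing to Grothendieck groups with (K4), we recover the theorems of Zinno, Vincenti and Gobet.

**Corollary 6.3.** *For every $x$ we have $R_x^c=\sum_{y\le_{\mathcal V}x}c_{x,y}\,b_{\varphi(y)}$ with $c_{x,x}\in\pm v^{\mathbb Z}$. In particular the $R_x^c$ form a basis of $\mathrm{TL}_n$.*

**Corollary 6.4.** *The bijection $\varphi$ of Section 3.3 is the bijection of [G].*

*Proof.* Let $\varphi'$ be the bijection of [G]. By the main theorem of that paper, $b_{\varphi'(x)}$ has a nonzero coefficient in $R^c_x$. Corollary 6.3 then gives $\varphi^{-1}\varphi'(x)\le_{\mathcal V}x$ for all $x$. A permutation of a finite poset with this property is the identity. ∎

## 7. Applications

### 7.1. The Kreweras complement

**Corollary 7.1.** *There is an exact autoequivalence $K$ of $\mathcal K$ with $K^{2N}\cong\mathrm{id}$ and $K[\![i_c(x)]\!]\cong[\![i_c(cx^{-1})]\!]$ for all $x$.*

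*Proof.* Rotating the marked points of $\varepsilon^c$ clockwise by one step defines an automorphism of the arc ring whose $2N$-th power is the identity. It sends $k^+$ to $c(k)^-$ and $k^-$ to $k^+$. It therefore sends the arc from $k^+$ to $x(k)^-$ to the arc from $x(k)^+$ to $c(k)^-$. So it sends $M_c(x)$ to $M_c(cx^{-1})$. Conjugating the induced autoequivalence by $\Theta_c$ gives $K$. ∎

### 7.2. Meanders

Let $\mathrm{tr}$ be the Markov trace on $\mathrm{TL}_n$, which sends a diagram to $\delta$ raised to the number of loops in its closure.

**Corollary 7.2.** *The closure of $i_c(x)^{-1}i_c(y)$ is an unlink with $N-\ell_{\mathcal T}(x^{-1}y)$ components. Hence*
$$\mathrm{tr}\big((R^c_x)^{-1}R^c_y\big)=v^{2\ell_{\mathcal T}(x)-2\ell_{\mathcal T}(y)}\,\delta^{\,N-\ell_{\mathcal T}(x^{-1}y)}.$$
*The determinant of this matrix is the meander determinant of order $N$ computed in [DGG].*

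*Proof.* The closure is obtained by gluing the box containing $i_c(y)$ to the mirror image of the box containing $i_c(x)$. By Proposition 4.1, there is a properly embedded disc in the box which contains an isotopic copy of every simple dual braid. Indeed, take the horizontal strip and drag its boundary along the legs.

This disc and its mirror image form a sphere containing the link, which is therefore an unlink. Its components were counted in the proof of Theorem A. The trace formula follows from the isotopy invariance of the Jones polynomial, since $i_c(x)$ has exponent sum $\ell_{\mathcal T}(x)$. The powers of $v$ cancel in the determinant, leaving the Gram matrix of the crossingless matchings. ∎

### 7.3. Roots of unity

Specialize $v=e^{i\pi/\ell}$ with $\ell\ge3$. The *Jones quotient* is the quotient of $\mathrm{TL}_n\otimes\mathbb C$ by the radical of the form $(a,b)\mapsto\mathrm{tr}(ab)$.

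**Corollary 7.3.** *For every standard Coxeter element $c$, the elements $R^c_x$ with $x_k^c\le\ell-3$ for all $k$ form a basis of the Jones quotient.*

*Proof.* For a word $\varepsilon$, let $V_\varepsilon$ be the complex span of the $\varepsilon$-matchings. Equip it with the bilinear form given by $\delta$ raised to the number of circles, and let $\overline V_\varepsilon$ be the quotient by the radical. Then $\overline V_{\eta^c}$ is the Jones quotient. An elementary crossing acts on $V_\varepsilon$ by a linear combination of the identity and a self-adjoint cup-cap operator. So braids preserve the radical.

Let $I$ be the order ideal of Dyck paths of height at most $\ell-2$. For the constant word $\varepsilon^0$, the matchings $M_{\varepsilon^0}(h)$, $h\in I$, form a basis of $\overline V_{\varepsilon^0}$. Indeed, their Gram matrix is nondegenerate by the triangular orthogonalization of [DGG], and their number is the rank of the form [GHJ].

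Theorem 6.2, applied to the pair $(\varepsilon^0,\varepsilon^c)$ with any options, shows that the $M_{\varepsilon^c}(h)$, $h\in I$, form a basis of $\overline V_{\varepsilon^c}$. Applying $\Theta_c$, the $R_x^c$ with $h(x)\in I$ form a basis of the Jones quotient. Finally, $\max(h_{2k-1},h_{2k})=x_k^c+1$ by Proposition 3.2. So $h(x)\in I$ if and only if $x_k^c\le\ell-3$ for all $k$. ∎
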